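\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\sO}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sH}{\mathcal H}
\newcommand{\sM}{\mathcal M}
\newcommand{\sT}{\mathcal T}
\newcommand{\F}{\mathbb F}
\newcommand{\str}{\mathsf{str}}
\newcommand{\ps}{\pi^{\rm str}}
\newcommand{\sEnd}{\mathcal End}
\newcommand{\sHom}{\mathcal Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}

\title[The stratified homotopy sequence]{The homotopy sequence of stratified fundamental group schemes for proper morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stratified bundle, Gau\ss-Manin stratification, homotopy sequence, isotrivial family}

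\begin{document}
\begin{abstract}
We show that, for a proper morphism of Noetherian schemes of characteristic $p$ with geometrically connected fibers, the homotopy sequence of stratified fundamental group schemes is exact after every base change if and only if the \'etale one is. In particular it is exact if the morphism is flat with geometrically reduced fibers. For a smooth proper family of curves of genus at least two over a variety, the sequence at a closed point is also exact on the left if and only if the family is isotrivial.
\end{abstract}
\maketitle

\section*{Introduction}

On a smooth variety over an algebraically closed field of characteristic $p>0$, an action of the differential operators on a vector bundle amounts to an infinite sequence of Frobenius descents of that bundle \cite[Thm~1.3]{Gi}. The second description makes sense on any Noetherian $\F_p$-scheme $X$. If $X$ is connected, these \emph{stratified bundles} form a Tannakian category, and a geometric point $x$ defines an affine group scheme $\ps(X,x)$. A proper morphism $f:X\to S$ with geometrically connected fibers then gives the homotopy sequence
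\begin{equation}\label{hes}
\ps(X_s,x)\longrightarrow\ps(X,x)\longrightarrow\ps(S,s)\longrightarrow 1,\qquad s=f(x).
\end{equation}
Its analogue for the \'etale fundamental group $\pi_1$ is exact whenever $f$ is flat with geometrically reduced fibers \cite[X~1.4]{SGA1}.

For a smooth proper morphism of smooth varieties, Ph\`ung H\^o Hai \cite{Hai} proved base change for the $0$-th Gau\ss-Manin stratification. He deduced the exactness of the commutative and solvable quotients of \eqref{hes}, and asked about the full sequence. Dos Santos \cite{dS15} proved that \eqref{hes} is exact for smooth \emph{projective} morphisms of smooth varieties; see also \cite{Zh} for characteristic $0$. Battiston and Kindler \cite{BK} extended this to regular singular bundles and morphisms with a log smooth compactification. For singular schemes, Langer \cite{La25} proved that the last homomorphism is faithfully flat when $X$ and $S$ are $F$-finite.

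In this work we drop smoothness, projectivity and flatness, and we allow any Noetherian base and any geometric point. Our main result, Theorem~\ref{main}, says that \emph{\eqref{hes} is exact after every base change if and only if the \'etale sequence is, and that this happens if and only if the specialization maps between the \'etale fundamental groups of the fibers are surjective}. Thus Grothendieck's theorem holds for $\ps$ over every Noetherian $\F_p$-scheme. Base change for the $0$-th Gau\ss-Manin bundle and the K\"unneth formula follow in the same generality.

At the left end of the sequence the two theories differ (Remark~\ref{ell}). We show in Theorem~\ref{left} that \emph{for a smooth proper family of curves of genus $\geq2$ over a variety and a closed point $s$, the first map in \eqref{hes} is a closed immersion if and only if the family is isotrivial}.

Our method differs from the infinitesimal equivalence relations of \cite{dS15}. For a stratified bundle $V$ and a point $x$, we take the linear span in $\End(V_x)$ of the monodromy of $V$ along the fiber through $x$. We show that these algebras form a stratified subbundle of $\sEnd(V)$, a property which can be tested on complete discrete valuation rings. For flat morphisms with geometrically reduced fibers the argument is elementary and does not use Section~\ref{sec_surj}. The general case also needs Hrushovski's theorem on Frobenius correspondences, which we use in the way introduced by Esnault and Mehta \cite{EM}. The proof of Theorem~\ref{left} borrows from Raynaud \cite{Ra} and Tamagawa \cite{Ta} the use of ordinary Prym varieties; see also \cite{Sa}.

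\section{Stratified bundles}

Schemes are Noetherian and defined over $\F_p$, and $F$ is the absolute Frobenius. Connected schemes are non-empty. Geometric points have values in algebraically closed fields. A \emph{trait} is a scheme $\Spec k[[t]]$ with $k$ algebraically closed. Every specialization of points in a Noetherian scheme is realized by a morphism from a trait.

A stratified bundle on $X$ is a sequence $V=(V_n)_{n\ge0}$ of vector bundles with isomorphisms $F^*V_{n+1}\cong V_n$. They form a category $\str(X)$, on which the shift $V\mapsto V[m]=(V_{m+n})_n$ is an equivalence. For a field-valued point $x$ we put $V_x=x^*V_0$.

Let $Y$ be of finite type over a field $K$, with Frobenius twists $Y^{(n)}$. The relative category $\str(Y/K)$ is defined in the same way, using bundles $E_n$ on $Y^{(n)}$ and the relative Frobenius maps. Pull-back along the projections $Y^{(n)}\to Y$ gives a functor $\str(Y)\to\str(Y/K)$, $V\mapsto V_{/K}$. It commutes with extensions of $K$, and it is an equivalence if $K$ is perfect.

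The first two lemmas are essentially well known, cf.\ \cite{Gi,dS07,LZ}.

\begin{lem}\label{rank}
Let $\phi=(\phi_n)$ be a morphism in $\str(X)$ with $X$ connected, or in $\str(Y/K)$ with $Y$ geometrically connected. Then every ideal of minors of $\phi_n$ is zero or the unit ideal. Hence $\ker\phi_n$ and ${\rm im}\,\phi_n$ are locally direct summands, and their formation commutes with pull-back. This remains true if the terms of the target are only assumed to be locally direct summands of free modules, possibly of infinite rank.
\end{lem}
\begin{proof}
Locally, $\phi_n$ followed by a split embedding into a free module is a finite matrix. The ideal $I_n$ of its $j\times j$ minors does not depend on the choices and commutes with pull-back. Extension of scalars to $\bar K$ reduces the relative case to the absolute one. There $I_n$ is generated by the $p^i$-th powers of the sections of $I_{n+i}$, for each $i$. At a zero $x$ of $I_n$ we get $I_{n,x}\subset\bigcap_i\mathfrak m_x^{p^i}=0$. The claim follows by connectedness.
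\end{proof}

So these categories are abelian, and subobjects are compatible sequences of subbundles. \emph{Two subobjects $W,W'\subset V$ with the same fiber at one point are equal}, as one sees from the morphism $W\to V/W'$.

For connected $X$, the category $\str(X)$ is Tannakian over its field of constants $k_X=\varprojlim_F\Gamma(X,\sO_X)$. The subobjects of a trivial object $M\otimes_{k_X}\sO_X$ correspond to the subspaces of $M$. If $X$ is a scheme over an algebraically closed field $k$ and has a point with values in $k((t))$, then $k_X=k$.

For a geometric point $x:\Spec\Omega\to X$, let $\ps(X,x)$ be the $\Omega$-group scheme of tensor automorphisms of $V\mapsto V_x$. We use the following general facts, see \cite{De}, \cite[III~3.3.3]{SR} and \cite[Lemma~1.6]{LZ}.
\begin{itemize}
\item[(T1)] Any two fiber functors become isomorphic over a common field extension.
\item[(T2)] A fully faithful exact tensor functor whose essential image is closed under subobjects induces a faithfully flat homomorphism.
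\item[(T3)] Every finite dimensional representation $M$ of $\ps(X,x)$ embeds in some $V_x$.
\end{itemize}
For (T3), let $\mathcal G$ be the gerbe of fiber functors and $q:\mathcal G_\Omega\to\mathcal G$ the projection. Since $q$ is affine, $q^*q_*M^\vee\to M^\vee$ is onto, and $q_*M^\vee$ is a filtered union of objects of $\str(X)$. Now dualize.

\begin{lem}\label{inv}
\begin{enumerate}
\item A finite universal homeomorphism $X'\to X$ induces an equivalence $\str(X)\cong\str(X')$.
\item If $Y$ is proper over a complete local ring with residue field $\kappa$, then restriction is an equivalence $\str(Y)\cong\str(Y_\kappa)$.
\end{enumerate}
In particular, stratified bundles over a complete local ring with perfect residue field are trivial.
\end{lem}
\begin{proof}
In (1) there is a morphism $X\to X'$ such that both composites are a power of $F$. For (2), apply (1) to the infinitesimal neighborhoods of $Y_\kappa$ and use Grothendieck's existence theorem.
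\end{proof}

The next lemma produces subobjects from pointwise data.

\begin{lem}\label{glue}
Let $V\in\str(X)$. For each $x\in X$ let $W(x)$ be a subobject of the restriction of $V$ to $\Spec\kappa(x)$. Assume that for each trait $\gamma:T\to X$ there is a subobject of $\gamma^*V$ which agrees, at both points of $T$, with the pull-back of the corresponding $W(x)$. Then there is a unique subobject of $V$ which restricts to all the $W(x)$.
\end{lem}
\begin{proof}
For $h:X'\to X$, call a subobject of $h^*V$ \emph{adapted} if at each $x'\in X'$ it is the pull-back of $W(h(x'))$. Adapted subobjects are unique and stable under pull-back.

They exist if $X'$ is the spectrum of a complete local ring. Indeed, lift the prescribed subobject from the closed point by Lemma~\ref{inv}. Any other point is joined to the closed point by a trait. On this trait the lift agrees with the subobject given by the hypothesis at the closed point, hence everywhere.

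Next let $A=\sO_{X,x}$. Put $A'=\prod_{\mathfrak p}A_{\mathfrak p}/\mathfrak p^NA_{\mathfrak p}$, where $\mathfrak p$ runs over the associated primes. By primary decomposition, $A\to A'$ is injective for $N\gg0$. Since $A'/A$ injects into $(A'/A)\otimes_A\widehat A$, we have
$$A=A'\cap\widehat A\quad\text{inside } A'\otimes_A\widehat A .$$
There are adapted subobjects $W'$ over $A'$ and $\widehat W$ over $\widehat A$, and they agree over the Noetherian ring $A'\otimes_A\widehat A$. Fix $n$, and order a basis of $V_n$ over $A$ so that $\widehat W_n$ is the graph of a matrix. By faithful flatness of $A'\to A'\otimes_A\widehat A$, the module $W'_n$ is a graph too. The two matrices coincide, so their entries lie in $A$. Thus each $\widehat W_n$ descends to $A$. By faithful flatness of $\widehat A$, these modules form an adapted subobject $W^x$ over $A$.

Finally fix $x$ and $n$. Extend $W^x_n$ to a subbundle on an open set $U\ni x$, so small that all associated points of $U$ specialize to $x$. For $x'\in U$, the stalk of this subbundle at $x'$ and $W^{x'}_n$ have the same localization $W^\xi_n$ at every associated point $\xi$ of $\sO_{X,x'}$. Hence they are equal. So the $W_n^x$ are the stalks of a subbundle of $V_n$, and these subbundles form the required subobject.
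\end{proof}

\begin{lem}\label{ext}
Let $Y$ be flat and of finite type over a trait $\Spec k[[t]]$, and put $K=k((t))$. Assume that $\sO_Y$ is integrally closed in $\sO_Y[1/t]$. For $V\in\str(Y)$, every subobject $W$ of $V|_{Y_K}$ in $\str(Y_K)$ extends to a subobject of $V$.
\end{lem}
\begin{proof}
Let $\overline W_n\subset V_n$ be the coherent subsheaf of sections which lie in $W_n$ over $Y_K$. Its formation commutes with flat pull-back. Let $z$ be a closed point of $Y_k$ and $B=\widehat\sO_{Y,z}$. As $Y$ is excellent, $B$ is integrally closed in $B[1/t]$ \cite[6.14.4]{EGA}. So $B[1/t]$ has no non-trivial idempotents, and $U=\Spec B[1/t]$ is connected. A closed point of $U$ corresponds to a one-dimensional quotient of $B$, whose normalization is a power series ring over $k$. Hence $k_U=k$.

By Lemma~\ref{inv} the pull-back of $V$ to $B$ is $V_z\otimes_k\sO$. So the pull-back of $W$ to $U$ is $w\otimes_k\sO_U$ for a subspace $w\subset V_z$. Then $\overline W_n\otimes B$ is the $n$-th term of $w\otimes_k\sO$, which is a direct summand. It follows that $\overline W_n$ is a subbundle on $Y$. The subbundles $F^*\overline W_{n+1}$ and $\overline W_n$ agree on $Y_K$, hence on $Y$.
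\end{proof}

\section{The monodromy algebra}

In this section $Y$ is geometrically connected and of finite type over a field $K$, and $y\in Y(K)$. Then $\str(Y/K)$ is a neutral Tannakian category over $K$, with fiber functor $E\mapsto E_y$. Let $\Pi$ be its group scheme. We define
$$A(E)={\rm im}\big(\sO(\Pi)^\vee\longrightarrow\End(E_y)\big).$$
This subalgebra is the linear span of the monodromy group of $E$: its annihilator is the kernel of the coefficient map $\End(E_y)^\vee\to\sO(\Pi)$. A subspace of $E_y^{\oplus m}$ is the fiber of a subobject of $E^{\oplus m}$ if and only if it is an $A(E)$-submodule. In particular, $A(E)$ is the fiber of the smallest subobject of $E\otimes_KE_y^\vee$ whose fiber contains the identity.

The following lemma is the analogue of a result of Gabber on connections \cite[1.3.2]{Ka}.

\begin{lem}\label{field}
For every field extension $K'/K$ we have $A(E_{K'})=A(E)\otimes_KK'$.
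\end{lem}
\begin{proof}
The inclusion $\subset$ follows from minimality. Put $\sH=E\otimes_KE_y^\vee$, and let $W\subset\sH_{K'}$ be the subobject with fiber $A(E_{K'})$. Write $q$ for the projections $Y^{(n)}_{K'}\to Y^{(n)}$. For a finite dimensional $K$-subspace $\Lambda\subset K'$, consider the maps
$$\sH_n\otimes_K\Lambda\longrightarrow q_*\big((\sH_{K'}/W)_n\big).$$
They are compatible with the relative Frobenius maps, and on affine open sets their targets are projective modules. By Lemma~\ref{rank} their kernels form a subobject of $\sH\otimes_K\Lambda$ with fiber $W_y\cap(\sH_y\otimes_K\Lambda)$. This space is therefore an $A(E)$-module. Taking the union over $\Lambda$, we see that $W_y$ is an $A(E)$-module. It is also a $K'$-space containing the identity, whence the inclusion $\supset$.
\end{proof}

\begin{lem}\label{abs}
Let $V\in\str(Y)$ and put $A_n=A(V[n]_{/K})\subset\End(y^*V_n)$.
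\begin{enumerate}
\item The $A_n$ form a subobject $\sA(V,y)$ of $y^*\sEnd(V)$ in $\str(\Spec K)$. Its formation commutes with extensions of $K$.
\item Let $w\subset y^*V^{\oplus m}$ be a subobject in $\str(\Spec K)$ such that $w_0$ is an $A_0$-submodule. Then $w=y^*W$ for a subobject $W\subset V^{\oplus m}$ in $\str(Y)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Lemma~\ref{field} we may assume $K=\bar K$, so that $\str(Y)=\str(Y/K)$. Let $W$ be the smallest subobject of $V\otimes_KV_y^\vee$ whose fiber contains the identity. The shift is an equivalence, and it preserves this condition on the fiber. So $W[n]$ is the corresponding subobject for $V[n]$, and $A_n=y^*W_n$.

(2) By (1), each $w_n$ is an $A_n$-submodule. It is thus the fiber of a subobject of $V[n]^{\oplus m}_{/K}$. Let $W_n\subset V_n^{\oplus m}$ be the $0$-th term of this subobject. Since subobjects are determined by their fibers, $W_n\otimes\bar K$ is the $n$-th term of the subobject of $V_{\bar K}^{\oplus m}$ with fiber $w_0\otimes\bar K$. So $F^*W_{n+1}=W_n$ holds on $Y_{\bar K}$, hence on $Y$.
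\end{proof}

\section{A criterion for surjectivity}\label{sec_surj}

The following proposition is needed for morphisms which are not flat or have non-reduced geometric fibers. Langer \cite{La25} proved it for surjective maps from a normal to a smooth projective variety, after work of Biswas, Kumar and Parameswaran \cite{BKP} and of Sun and Zhang \cite{SZ}. We have to allow reducible and non-normal schemes. To this end we apply the method of \cite{EM} to descent data.

\begin{prop}\label{surj}
Let $g:Z\to Y$ be a morphism of connected proper schemes over an algebraically closed field $k$, and let $z\in Z(k)$. If $\pi_1(Z,z)\to\pi_1(Y,g(z))$ is surjective, then $\ps(Z,z)\to\ps(Y,g(z))$ is faithfully flat.
\end{prop}

We use two theorems.
\begin{itemize}
\item[(B)] On a polarized smooth projective variety, the vector bundles with a given Hilbert polynomial and with $\mu_{\max}$ bounded above form a bounded family \cite[Thm~4.2]{La04}.
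\item[(H)] Let $c_1,c_2:\Gamma\to N$ be dominant morphisms of geometrically irreducible varieties over $\F_q$. For $n\gg0$ there is $\gamma\in\Gamma(\bar\F_q)$ with $c_2(\gamma)={\rm Fr}_q^n(c_1(\gamma))$. This is due to Hrushovski \cite{Hr}; see \cite[Thm~0.1]{Va}.
\end{itemize}

\begin{proof}
By Chevalley's theorem a closed subgroup of an affine algebraic group is the stabilizer of a line. So it suffices to show that for $V\in\str(Y)$ every rank one subobject $L\subset g^*V$ comes from a subobject of $V$, that is, $L_z$ is an $A(V)$-module. We may assume that $Y$ and $Z$ are reduced. By Lemma~\ref{field} and \cite[X~1.8]{SGA1} we may assume that $k$ is uncountable.

\emph{Step 1: a parameter space.} By \cite{dJ} there are proper surjections $u:Y'\to Y$ and $Z'\to Z\times_YY'$, where $Y'$ and $Z'$ are disjoint unions of smooth projective varieties. Fix polarizations; ``degree $0$'' will mean degree $0$ on each component. A \emph{triple} over a $k$-scheme $T$ consists of a vector bundle $E$ on $Y'_T$, a descent datum $\delta$ on $E$ relative to $Y'_T\to Y_T$, and a line subbundle $\mathcal L\subset E|_{Z'_T}$. We require that $\mathcal L$ has degree $0$ on the fibers and is preserved by the induced descent datum relative to $Z'_T\to Z_T$. An \emph{extension} of the triple is a line subbundle $M\subset E$ of degree $0$, preserved by $\delta$, with $M|_{Z'_T}=\mathcal L$.

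Let $\sM$ be the stack of triples and $\sM'$ the stack of triples with an extension. The forgetful maps
$$\sM'\longrightarrow\sM\longrightarrow{\rm Bun}(Y')$$
are representable and of finite type. Indeed, descent data are parametrized by an affine scheme of finite type, because the fiber powers of $Y'$ over $Y$ are proper over $k$. Line subbundles of degree $0$ are parametrized by an open subscheme of a Quot scheme, which is of finite type by Grothendieck's lemma \cite[Lemme~2.5]{Gr}. The remaining conditions are closed. So $\sM$ is a quasi-separated algebraic stack, locally of finite type over $k$, and the set of \emph{extendable} points, the image of $|\sM'|$, is locally constructible.

Pull-back by the absolute Frobenius of $Y'_T$ and $Z'_T$ commutes with base change in $T$. It defines $k$-endomorphisms $\Phi$ of $\sM$ and $\sM'$. The pairs $(V_n,L_n)$ give points $\xi_n\in\sM(k)$ with $\Phi(\xi_{n+1})=\xi_n$. Here we use that the Chern classes of $u^*V_n$ and $L_n|_{Z'}$ are divisible by all powers of $p$, hence numerically trivial. This also shows that the $u^*V_n$ have the same Hilbert polynomial on each component, where moreover $\mu_{\max}(u^*V_n)\le p^{-n}\mu_{\max}(u^*V_0)$. By (B), all $\xi_n$ lie in one quasi-compact open substack.

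\emph{Step 2: a correspondence.} We claim that all $\xi_n$ are extendable. Suppose not. As $\Phi$ preserves extendability, $\xi_n$ is then non-extendable for all large $n$. The closures of the sets $\{\xi_n:n\ge m\}$ in $|\sM|$ are determined by their traces on a Noetherian open subset. So for large $m$ they are all equal to one closed set $C$, which has finitely many generic points. These points are not extendable, by constructibility. Since $\Phi(C)$ is a dense subset of $C$, each generic point is the image of a generic point, and so $\Phi$ permutes them. We obtain a non-extendable point $\eta$ with $\Phi^a(\eta)=\eta$ for some $a\geq1$.

Choose an integral $k$-variety $N$ and a triple $\sT$ over $N$ whose generic point maps to $\eta$. The scheme ${\rm Isom}(p_1^*\Phi^a\sT,p_2^*\sT)$ over $N\times N$ has a point which lies over the generic point of both factors. Its closure is an integral variety $\Gamma$ with dominant maps $c_1,c_2:\Gamma\to N$ and an isomorphism $c_1^*\Phi^a\sT\cong c_2^*\sT$.

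Spread out $Y,Z,Y',Z',N,\Gamma,\sT$, the maps and this isomorphism over a finitely generated subring $R\subset k$. Step 1 applies over $R$, so after shrinking the model of $N$ we may assume that none of its points is extendable. We shrink the model of $\Gamma$ accordingly. After localizing $R$, the fibers of $N$ and $\Gamma$ are geometrically integral, the $c_i$ are dominant on them, the maps $Y'\to Y$ and $Z'\to Z$ are surjective, and the models of $Y$ and $Z$ are proper and flat with geometrically connected and reduced fibers. Take a closed point of $\Spec R$, with residue field $\F_q$, and denote geometric fibers there by a bar. The specialization map $\pi_1(Y)\to\pi_1(\bar Y)$ is onto \cite[X~2.4]{SGA1}. Hence $\pi_1(\bar Z)\to\pi_1(\bar Y)$ is onto.

\emph{Step 3: a periodic triple.} By (H) there are $b\in N(\bar\F_q)$ and $\sigma\in{\rm Gal}(\bar\F_q/\F_q)$ with $\Phi^a\sT_b\cong\sT_{\sigma b}=\sigma^*\sT_b$. Now $\Phi$ commutes with $\sigma^*$, and some power of $\sigma$ fixes $b$. Therefore $\Phi^m\sT_b\cong\sT_b$ for some $m\ge1$.

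Write $\sT_b=(E,\delta,\mathcal L)$. By \cite{LS}, the sections fixed under $F^{m*}E\cong E$ form an \'etale local system $\mathbb E$ of $\F_{p^m}$-vector spaces on $\bar Y'$ with $\mathbb E\otimes\sO=E$, and this construction commutes with pull-back. So $\delta$ gives a descent datum on $\mathbb E$. Finite \'etale covers descend along proper surjections \cite[IX~4.12]{SGA1}. Thus $\mathbb E$ comes from a representation of $\pi_1(\bar Y)$, and $\mathcal L$ comes from a line in it which is stable under $\pi_1(\bar Z)$. This line is stable under $\pi_1(\bar Y)$. The corresponding line subbundle of $E$ has finite order, hence degree $0$, and it is an extension of $\sT_b$. This contradiction proves the claim.

\emph{Step 4: descent.} The fiber $Q_n$ of $\sM'$ over $\xi_n$ is a non-empty $k$-scheme of finite type. The maps $\Phi:Q_{n+1}\to Q_n$ are injective on $k$-points, since the Frobenius of $Y'$ is faithfully flat. The images of the $Q_n$ in $Q_0$ form a decreasing sequence of non-empty constructible sets. As $k$ is uncountable, they have a common $k$-point. This gives a subobject $M\subset u^*V$ whose two pull-backs to $Y'\times_YY'$ agree, and with $M|_{Z'}=L|_{Z'}$.

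For $y\in Y$, choose a finite normal extension $\kappa'/\kappa(y)$ and a lift of $y$ to $Y'(\kappa')$. The pull-back of $M$ to $\kappa'$ does not depend on the lift. By Galois descent and Lemma~\ref{inv}(1) it comes from a subobject $W(y)$ over $\kappa(y)$. Given a trait $T\to Y$, extend the prescribed subobject from the closed point to $T$. A finite extension of $T$ lifts to $Y'$, and there this subobject is the pull-back of $M$. So it is the prescribed one at the generic point too. By Lemma~\ref{glue}, $M$ descends to a subobject of $V$, whose pull-back to $Z$ is $L$.
\end{proof}

\section{The Gau\ss-Manin stratified bundle}

In this section and the next, $S$ is connected and $f:X\to S$ is proper with geometrically connected fibers. For $F$-finite schemes the following lemma is due to Langer \cite{La25}. His argument does not need that assumption, and we recall it.

\begin{lem}\label{desc}
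The functor $f^*:\str(S)\to\str(X)$ is fully faithful. Its essential image consists of the objects which are trivial on all geometric fibers of $f$.
\end{lem}
\begin{proof}
The finite part of the Stein factorization of $f$ is a universal homeomorphism. By Lemma~\ref{inv}(1) we may assume $f_*\sO_X=\sO_S$. Then $f^*$ is fully faithful on vector bundles, hence on stratified bundles.

Let $V$ be trivial on the geometric fibers. We must show that each $f_*V_n$ is locally free with $f^*f_*V_n\cong V_n$. This can be checked over the completed local rings of $S$. By Lemma~\ref{inv}(2) it is enough to descend $V$ when $S=\Spec K$. By Lemma~\ref{inv}(1) we may then replace $X$ by $X_{\rm red}$ and $K$ by $H^0(X_{\rm red},\sO)$. Now $H^0(X,V_n)\otimes_K\sO_X\to V_n$ is an isomorphism, because it is one over $\bar K$.
\end{proof}

We consider the following condition on $f$, which is stable under base change.
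\begin{itemize}
\item[(Sp)] For every trait $T\to S$, every connected finite \'etale cover of $X_T$ has a geometrically connected generic fiber.
\end{itemize}
Let $k$ and $K$ be the residue field and the fraction field of $T$. Since $\pi_1(X_k)=\pi_1(X_T)$ by \cite[X~2.1]{SGA1}, the condition says that the specialization maps $\pi_1(X_{\bar K})\to\pi_1(X_k)$ are surjective.

Let $V\in\str(X)$. A point $x:\Spec K\to X$ with values in any field is a rational point of $X\times_S\Spec K$. Lemma~\ref{abs} thus attaches to it a subobject $\sA(V,x)\subset x^*\sEnd(V)$, compatibly with field extensions.

\begin{prop}\label{alg}
Assume {\rm(Sp)}. For each $V\in\str(X)$ there is a subobject $\sA(V)\subset\sEnd(V)$ such that $x^*\sA(V)=\sA(V,x)$ for all field-valued points $x$.
\end{prop}
\begin{proof}
We check the hypothesis of Lemma~\ref{glue}. A trait $T=\Spec k[[t]]\to X$ gives a proper $T$-scheme $Y=X\times_ST$ with a section $y$. Put $K=k((t))$, and keep the name $V$ for the pull-back to $Y$. We have $y^*V=M\otimes_k\sO_T$ for a $k$-vector space $M$. Since $\Spec K$ has field of constants $k$, the subobjects attached to the closed and to the generic point of $T$ are given by $k$-subalgebras
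$$A\subset\End(M)\quad\text{and}\quad A'\subset\End(M),$$
respectively. We have to show that $A=A'$. Put $\sH=V\otimes_kM^\vee\in\str(Y)$.

The subobject of $\sH|_{Y_k}$ with fiber $A$ extends to $Y$ by Lemma~\ref{inv}(2). Along $y$ the extension is $A\otimes_k\sO_T$. Restricting it to $Y_K$, we see that $A\otimes_kK$ is stable under $A'$. Hence $A'\subset A$.

Conversely, Lemma~\ref{abs}(2) gives a subobject $W\subset\sH|_{Y_K}$ in $\str(Y_K)$ with $y^*W=A'\otimes_k\sO$. Let $\nu:\widetilde Y\to Y$ be the normalization of $Y$ in $(Y_K)_{\rm red}$. It is finite since $Y$ is excellent. The scheme $\widetilde Y$ has generic fiber $(Y_K)_{\rm red}$ and satisfies the assumptions of Lemma~\ref{ext}, and $y$ lifts to a section $\tilde y$ of it. So $W$ extends to a subobject of $\nu^*\sH$, which is $A'\otimes_k\sO_T$ along $\tilde y$. Now $\widetilde Y$ is connected and proper over $T$, so $\widetilde Y_k$ is connected. We conclude that $A'$, as a subspace of the fiber of $\sH$, is stable under $\ps(\widetilde Y_k)$.

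By (Sp) the composite
$$\pi_1(Y_{\bar K})=\pi_1(\widetilde Y_{\bar K})\longrightarrow\pi_1(\widetilde Y)\longrightarrow\pi_1(Y)$$
is onto. The last arrow is identified with $\pi_1(\widetilde Y_k)\to\pi_1(Y_k)$. By Proposition~\ref{surj}, $A'$ is stable under $\ps(Y_k)$, that is, under left multiplication by $A$. Hence $A\subset A'$.
\end{proof}

\begin{rmk}
If $f$ is flat with geometrically reduced fibers, then $Y_K$ and $\sO_Y/t$ are reduced and $t$ is not a zero divisor. So $\widetilde Y=Y$, and Proposition~\ref{surj} is not needed.
\end{rmk}

\begin{cor}\label{gm}
Assume {\rm(Sp)}. For each $V\in\str(X)$ there is an object $f_*^{\rm str}V\in\str(S)$ with an embedding $f^*f_*^{\rm str}V\subset V$ such that
$$(f_*^{\rm str}V)_s=(V_x)^{\ps(X_s,x)}$$
for every geometric point $x$ with image $s$. Its formation commutes with every Noetherian base change.
\end{cor}
\begin{proof}
We have $\sA:=\sA(V\oplus\sO_X)\subset\sEnd(V)\oplus\sO_X$. Let $V^0$ be the kernel of the morphism
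$$V\longrightarrow\sHom(\sA,V),\qquad v\longmapsto\big((a,c)\mapsto av-cv\big).$$
The fiber $\sA_x$ is the linear span of the image of $\ps(X_s,x)$ in ${\rm GL}(V_x)\times\{1\}$. So $V^0_x$ is the space of invariants, for every $x$. In particular $V^0$ is trivial on all geometric fibers, and it descends to $S$ by Lemma~\ref{desc}. The description of the fibers gives base change.
\end{proof}

For a smooth proper morphism of smooth varieties, $f_*^{\rm str}V$ is the $0$-th Gau\ss-Manin stratified bundle, by \cite[Lemma~3.3]{Hai}.

\section{The homotopy exact sequence}

\begin{thm}\label{main}
Let $S$ be a connected Noetherian $\F_p$-scheme and let $f:X\to S$ be proper with geometrically connected fibers. The following are equivalent.
\begin{enumerate}
\item For every connected Noetherian $S$-scheme $U$ and every geometric point $x$ of $X_U$, with image $u$ in $U$, the sequence
$$\ps(X_u,x)\longrightarrow\ps(X_U,x)\longrightarrow\ps(U,u)\longrightarrow1$$
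is exact.
\item The same holds for the \'etale fundamental groups.
\item The morphism $f$ satisfies {\rm(Sp)}.
\end{enumerate}
In {\rm(1)} and {\rm(2)} it suffices to consider schemes $U$ which are \'etale over $S$.
\end{thm}
\begin{proof}
(3)$\Rightarrow$(1). We may assume $U=S$ and write $s$ for $u$. Put $G=\ps(X,x)$. Triviality on the geometric fibers passes to subobjects. So $G\to\ps(S,s)$ is faithfully flat, by Lemma~\ref{desc} and (T2). Let $N$ be its kernel, and let $H\subset N$ be the image of $\ps(X_s,x)$.

We first show that $H$ is normal in $G$. For $V\in\str(X)$, the coefficient map $c_V:\End(V_x)^\vee\to\sO(G)$ is equivariant for conjugation by $G$. By (T3), every function on $G$ has the form $c_V(\lambda)$. It vanishes on $H$ if and only if $\lambda$ annihilates $\sA(V)_x$. So the ideal of $H$ is the union of the spaces $c_V(\sA(V)_x^\perp)$. By Proposition~\ref{alg}, $\sA(V)_x$ is a $G$-submodule of $\End(V_x)$. Hence the ideal of $H$ is stable under conjugation.

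Now let $M$ be a finite dimensional representation of the affine group scheme $G/H$. By (T3) it embeds in some $V_x$, hence in $(V_x)^H$. By Corollary~\ref{gm}, $G$ acts on $(V_x)^H$ through $\ps(S,s)$. So $N$ acts trivially on every such $M$, and $N=H$.

(3)$\Rightarrow$(2). Again let $U=S$. Surjectivity holds because $f$ is proper with geometrically connected fibers. Let $X'\to X$ be finite \'etale and let $f':X'\to S$ be the composite. By proper base change, the constructible sheaf $f'_*\F_2$ has stalks $\F_2^{\pi_0(X'_s)}$. Its specialization maps are bijective by (Sp), so it is locally constant. As a sheaf of rings, it is then the sheaf of $\F_2$-valued functions on a finite \'etale cover $S'\to S$. Adjunction gives an $S$-morphism $X'\to S'$ which induces bijections $\pi_0(X'_s)\cong S'_s$. So the kernel of $\pi_1(X)\to\pi_1(S)$ has the same orbits as $\pi_1(X_s)$ on every finite $\pi_1(X)$-set. This is exactness.

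Finally assume (1) or (2) for \'etale $U$. Let $T\to S$ be a trait and $X'\to X_T$ a connected finite \'etale cover. Let $S^{sh}$ be the strict henselization at the image of the closed point. By proper base change, $X_T$ and $X_{S^{sh}}$ have the same finite \'etale covers. So $T\to S$ factors through a connected \'etale $U\to S$ such that $X'$ is the pull-back of a finite \'etale cover $h:X''\to X_U$.

Let $n(u)$ be the number of connected components of the geometric fiber $X''_u$. As $h$ is \'etale, $F^*h_*\sO\cong h_*\sO$, so $h_*\sO$ is a stratified bundle. Its invariants under $\ps(X_u,x)$ form the space $\varprojlim_F\Gamma(X''_u,\sO)$, of dimension $n(u)$. Under (1) these are the invariants of $\ker(\ps(X_U,x)\to\ps(U,u))$, whose dimension does not depend on $x$, by (T1). Under (2), $n(u)$ is the number of orbits of the \'etale kernel on $h^{-1}(x)$, which again does not depend on $x$. The special fiber of $X'$ is connected, so its geometric generic fiber is connected too.
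\end{proof}

Note that the comparison of (1) and (2) is \'etale local on $S$. We do not assert that exactness of the \'etale sequence for a single base and a single point implies that of \eqref{hes}.

\begin{cor}\label{cases}
The sequence \eqref{hes} is exact at every geometric point, and stays so after every connected Noetherian base change, in each of the following cases:
\begin{enumerate}
\item $f$ is flat with geometrically reduced fibers;
\item $X$ is normal and every fiber contains a point at which $f$ is smooth.
\end{enumerate}
\end{cor}
\begin{proof}
In case (1) apply \cite[X~1.4]{SGA1}. In case (2), let $\Spec A$ be a strict henselization of $S$ and $X'$ a connected finite \'etale cover of $X_A$. Then $X'$ is normal, hence integral, and it has a section over $A$. So $\Gamma(X',\sO)$ is a domain which is finite over $A$ and retracts onto $A$. It is therefore equal to $A$. By Zariski's connectedness theorem all geometric fibers of $X'$ are connected. This gives (Sp).
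\end{proof}

Case (1) contains the smooth proper morphisms considered in \cite{Hai}. We also obtain the K\"unneth formula \cite[Thm~3.5]{Hai} without smoothness assumptions.

\begin{cor}
Let $Y$ and $S$ be connected Noetherian schemes over an algebraically closed field $k$, with $Y$ proper, and let $y\in Y(k)$, $s\in S(k)$. Then
$$\ps(Y\times_kS,(y,s))\cong\ps(Y,y)\times\ps(S,s).$$
\end{cor}
\begin{proof}
By Lemma~\ref{inv} we may assume that $Y$ is reduced. Corollary~\ref{cases} applies to $Y\times S\to S$, and the projection to $Y$ gives a retraction of the first map in \eqref{hes}.
\end{proof}

\section{Exactness on the left}

From now on $k$ is algebraically closed, and base points are $k$-points, which we omit. Recall that $\ps(Z)\to\ps(Y)$ is a closed immersion if and only if every object of $\str(Z)$ is a subquotient of the pull-back of an object of $\str(Y)$ \cite[Prop.~2.21]{DM}. This holds for a finite \'etale map $h:Z\to Y$, since $E$ is a direct summand of $h^*h_*E$.

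\begin{lem}\label{const}
Let $S$ be a smooth connected curve over $k$ and $s\in S(k)$. Let $Y\to S$ be a smooth proper family of connected curves with a section $\sigma$ and with Jacobian $J$. Let $e:J\to P$ be a surjective homomorphism of abelian schemes, with $P_s$ ordinary. If $\ps(Y_s)\to\ps(Y)$ is a closed immersion, then $P$ becomes constant on a finite \'etale cover of $S$.
\end{lem}
\begin{proof}
We first show that a character $\chi$ of $\ps(Y_s)$ extends to $\ps(Y)$ after $S$ is replaced by a connected finite \'etale cover. Such a replacement preserves the hypothesis. By Theorem~\ref{main},
$$\ps(Y)=\ps(Y_s)\rtimes\sigma_*\ps(S).$$
Choose a quotient $G$ of $\ps(Y)$ of finite type such that $\chi$ factors through the image $H$ of $\ps(Y_s)$. The group $G$ is smooth \cite{dS07} and normalizes $H$. The conjugates of $\chi$ lie in a finite dimensional subspace of $\sO(H)$. Distinct characters are linearly independent, so there are only finitely many conjugates, and $G^0$ fixes $\chi$. After a finite \'etale base change, $\sigma_*\ps(S)$ maps into $G^0$. Then $h\,\sigma_*(a)\mapsto\chi(h)$ is the required extension.

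An element $(\alpha_n)$ of $T_pJ_s=\varprojlim J_s[p^n](k)$ defines a stratified line bundle on $Y_s$, because $F^*$ raises line bundles to the $p$-th power. Apply the above to the members of a $\mathbb Z_p$-basis of $T_pJ_s$. After a finite \'etale base change we get, for each of them, sections $a_n\in J(S)$ with $pa_{n+1}=a_n$ and $a_n(s)=\alpha_n$.

Let $K=k(S)$ and let $\tau:B_K\to P_K$ be the $K/k$-trace. It has finite kernel, and $P(K)/\tau B(k)$ is finitely generated by the Lang--N\'eron theorem; see \cite{Co}. The classes of the $e(a_n)$ in this group are infinitely $p$-divisible, hence torsion. So there is one integer $N\geq1$ with $Ne(a_n)\in\tau B(k)$ for all of them. Extend $\tau$ to $B\times S\to P$ and evaluate at $s$. We find
$$\tau_s(B(k))\supset Ne\big(J_s[p^\infty](k)\big)=P_s[p^\infty](k).$$
The last group is Zariski dense, as $P_s$ is ordinary. So $\dim B\geq\dim P_s$, the map $\tau$ is an isogeny, and $B$ is ordinary. Each $B[m]$ is then the product of a constant and a diagonalizable group, so every finite subgroup scheme of $B_{\bar K}$ is defined over $k$. Thus $P_K=B_K/\ker\tau$ is constant, and so is its N\'eron model $P$.
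\end{proof}

The next lemma is a simple form of the results of \cite[\S4.3]{Ra} and \cite{Ta} on Prym varieties.

\begin{lem}\label{prym}
Let $C$ be a smooth proper connected curve of genus $g\ge2$ over $k$, and let $0\ne\kappa\in H^1(C,T_C)$. There is a line bundle $L$ of prime order $\ell\ne p$ such that for each $M=L^i$, $0<i<\ell$:
\begin{enumerate}
\item the Frobenius map $H^1(C,M)\to H^1(C,M^p)$ is bijective;
\item the cup product $\kappa:H^0(C,\omega_C\otimes M)\to H^1(C,M)$ is not zero.
\end{enumerate}
\end{lem}
\begin{proof}
Let $J={\rm Pic}^0(C)$. Condition (1) holds on a dense open subset of $J$; this is Raynaud's theorem on the theta divisor \cite[Thm~4.1.1]{Ra}. Condition (2) is open on $J\setminus\{0\}$, where both spaces have dimension $g-1$. We show that it holds somewhere.

By Serre duality $\kappa$ is a non-zero linear form on $H^0(\omega_C^2)$. The divisors supported at one point form a subset of dimension at most $1$ in the linear system $|\omega_C^2|$, which has dimension $3g-4\geq2$. So there is a section $q$ with $\kappa(q)\neq0$ and with two distinct zeros $a,b$. Choose $D_0\geq0$ of degree $2g-3$ with $D_0+a+b\le{\rm div}(q)$. The divisors $D_0+a$ and $D_0+b$ are not linearly equivalent, so one of them has class $\omega_C\otimes M$ with $M$ non-trivial. Then $q$ is the product of a section of $\omega_C\otimes M$ and a section of $\omega_C\otimes M^{-1}$. By Serre duality, $M$ satisfies (2).

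So both conditions hold outside an effective divisor $Z\subset J$. Fix a very ample divisor $H$ on $J$. Given $\ell$, choose $H_1,\dots,H_{g-1}\in|H|$ through $0$ whose intersection meets $[\ell](Z)$ in a finite set. The finite set $Z\cap\bigcap_j[\ell]^{-1}H_j$ contains $Z\cap J[\ell]$ and has at most $\ell^{2g-2}(Z\cdot H^{g-1})$ points. But $J[\ell]$ has more than $\ell^{2g-1}$ subgroups of order $\ell$, and any two of them meet only in $0$. For large $\ell$, one of them has no non-zero element in $Z$.
\end{proof}

\begin{thm}\label{left}
Let $S$ be an integral variety over $k$, let $f:X\to S$ be a smooth proper family of connected curves of genus $g\geq2$, and let $s\in S(k)$. The sequence
$$1\longrightarrow\ps(X_s)\longrightarrow\ps(X)\longrightarrow\ps(S)\longrightarrow1$$
is exact if and only if $f$ is isotrivial, that is, all its closed fibers are isomorphic.
\end{thm}
\begin{proof}
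By Corollary~\ref{cases}, only the first map is in question. Put $C=X_s$.

If $f$ is isotrivial, the classifying map to the stack of curves factors through $B{\rm Aut}(C)$. So there is a connected finite \'etale cover $S'\to S$ with $X_{S'}\cong C\times S'$. Both maps $\ps(C)\to\ps(C\times S')\to\ps(X)$ are closed immersions.

Conversely, suppose that $\ps(C)\to\ps(X)$ is a closed immersion and that $f$ is not isotrivial. The first property is preserved by every pointed base change. Join $s$ by an irreducible curve to a point with a non-isomorphic fiber, and normalize. We may thus assume that $S$ is a smooth curve. Write $\widehat\sO_{S,s}=k[[t]]$, let $(R_C,\mathfrak m)$ be the universal deformation ring of $C$ over $k$, and let $\rho:R_C\to k[[t]]$ be the classifying map. As $f$ is not isotrivial, $\rho(\mathfrak m)$ generates an ideal $(t^m)$ with $1\le m<\infty$. The induced map $\mathfrak m/\mathfrak m^2\to(t^m)/(t^{m+1})\cong k$ is a non-zero tangent vector $\kappa\in H^1(C,T_C)$.

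Take $L$ as in Lemma~\ref{prym}, and let $D\to C$ be the corresponding \'etale $\mu_\ell$-cover. After replacing $S$ by a connected \'etale neighborhood of $s$, it extends to a $\mu_\ell$-cover $Y\to X$, and $Y\to S$ has a section. The map $\ps(D)\to\ps(Y)$ is a closed immersion, because its composite with $\ps(Y)\to\ps(X)$ is one.

Let $J$ be the Jacobian of $Y/S$, and let $P$ be the identity component of the kernel of the norm map from $J$ to the Jacobian of $X/S$. Since $\ell\neq p$, the norm map is smooth and $P$ is an abelian scheme. The endomorphism $e=\ell-\sum_{\zeta\in\mu_\ell}\zeta_*$ maps $J$ onto $P$. Compatibly with Frobenius we have
$$H^1(P_s,\sO)=\bigoplus_{0<i<\ell}H^1(C,L^i).$$
So $P_s$ is ordinary by Lemma~\ref{prym}(1). By Lemma~\ref{const}, $P$ is constant over $k[[t]]$.

The cover $D$ lifts uniquely to every deformation of $C$, so the construction of $P$ defines a map $R_{P_s}\to R_C$ of universal deformation rings. Its composite with $\rho$ kills the maximal ideal. Hence the first order deformation $C_\epsilon$ with class $\kappa$ gives a trivial deformation $P_\epsilon$ of $P_s$. Let $j$ be the composite
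$$D_\epsilon\longrightarrow{\rm Pic}^0(D_\epsilon)\xrightarrow{\ e\ }P_\epsilon\cong P_s\times\Spec k[\epsilon]\longrightarrow P_s,$$
where the first arrow is an Abel--Jacobi map. The forms $j^*\omega|_D$, for $\omega\in H^0(P_s,\Omega^1)$, make up the subspace $\bigoplus_{0<i<\ell}H^0(C,\omega_C\otimes L^i)$ of $H^0(D,\omega_D)$. By construction they lift to global sections of the middle term of
$$0\longrightarrow\sO_D\longrightarrow\Omega^1_{D_\epsilon/k}|_D\longrightarrow\omega_D\longrightarrow0 .$$
The class of this extension is the pull-back of $\kappa$. So cup product with $\kappa$ kills $H^0(C,\omega_C\otimes L)$, contrary to Lemma~\ref{prym}(2).
\end{proof}

\begin{rmk}\label{ell}
Exactness on the left is not governed by the \'etale fundamental group. Let $X\to S$ be a non-isotrivial family of ordinary elliptic curves over a smooth connected curve. Every connected \'etale cover of $X_s$ is dominated by the fiber of an \'etale isogeny $X^{(n)}\to X$, namely an iterated Verschiebung followed by multiplication by an integer prime to $p$. So $\pi_1(X_s)\to\pi_1(X)$ is injective. By Lemma~\ref{const} with $P=J$, the map $\ps(X_s)\to\ps(X)$ is not a closed immersion for any $s\in S(k)$.
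\end{rmk}

\end{document}
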